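\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\kappa}
\newcommand{\calB}{\mathcal B}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calK}{\mathcal K}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The Stoker problem for spherical polyhedra\\
and a converse to Cauchy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stoker's conjecture on the dihedral angles of convex polyhedra is now known
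in Euclidean and hyperbolic $3$-space, while in the $3$-sphere it has
counterexamples. We determine exactly for which combinatorial types it holds
in the sphere. Convex spherical polyhedra of a given type are determined by
their dihedral angles if and only if the type is simple. Dually, in each of
the three geometries, convex polyhedra of a given type are determined by
their edge lengths if and only if all faces are triangles. For small
spherical polyhedra of bounded shape the answer is different: the conjecture
holds if and only if the dimension of the cone of Minkowski summands is the
same for all Euclidean polyhedra of the type. In particular it has
counterexamples of arbitrarily small diameter. The first result comes from
writing the infinitesimal problem as a matrix depending linearly on the
metric, and the second from comparing Morse indices in positive and negative
curvature.
\end{abstract}

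\section{Introduction}

In 1968 Stoker \cite{St} asked to what extent a convex polyhedron is
determined by its combinatorial type and its dihedral angles. One expects
the angles to determine the face normals in $\RR^3$, and the polyhedron
itself in $\HH^3$ and $\Sph^3$. Mazzeo and Montcouquiol \cite{MM} proved the
infinitesimal form of this conjecture in $\RR^3$ and $\HH^3$, and local
rigidity in $\HH^3$ followed in \cite{Mo}, \cite{We}. The global conjecture
has since been proved in Euclidean space by Wang and Xie \cite{WX}, see also
the short proof in \cite{GTW}, and in $\HH^3$ by Li and Xiang \cite{LX}.

The sphere behaves differently. Schlenker \cite{Sc} gave counterexamples
there to both the infinitesimal and the global conjecture. An easy example to
keep in mind is a pyramid whose apex is a pole of its base plane: it can be
deformed with constant dihedral angles by deforming the base with constant
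angles. On the other hand, Cauchy's theorem applied to the polar polyhedron
proves the conjecture for \emph{simple} polyhedra, those whose vertices all
have valence three. This leaves two questions. Which combinatorial types
satisfy the conjecture in $\Sph^3$? And is the failure caused only by
phenomena at distance $\pi/2$, so that the conjecture survives for small
polyhedra? We answer both.

Throughout, polyhedra are labelled, and congruences must respect the labels.
A convex spherical polyhedron is required to lie in an open hemisphere.

\begin{Thm}[The spherical Stoker problem]\label{thm:main}
Let $G$ be a combinatorial type of convex $3$-dimensional polyhedra, $G^*$
the dual type, and $X$ any one of $\Sph^3$, $\RR^3$, $\HH^3$. The following
are equivalent:
\begin{itemize}
\item[a)] $G$ is simple;
\item[b)] any two convex spherical polyhedra of type $G$ with the same
dihedral angles are congruent;
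\item[c)] every convex spherical polyhedron of type $G$ is infinitesimally
rigid relative to its dihedral angles;
\item[d)] any two convex polyhedra of type $G^*$ in $X$ with the same edge
lengths are congruent.
\end{itemize}
If $G$ is not simple, then every polyhedron of type $G$ has a projective
image in $\Sph^3$ which is a limit of pairs violating b). Its dihedral angles
can be taken as close to $\pi$ as desired.
\end{Thm}

The implication from d) to a) is a converse to Cauchy's theorem. It
complements the result of Himmelmann, Schulze and Winter \cite{HSW} that a
generic convex polyhedron in $\RR^3$ is rigid relative to its edge lengths.

For the second question, let $\calS(G)$ be the space of Euclidean polyhedra
of type $G$ up to congruence, each placed in a standard position with one
vertex at the origin. Central projection turns $P\in\calS(G)$ into a
polyhedron $P^\K$ in the sphere of curvature $\K>0$. Rescaled to curvature
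$1$, this has diameter $O(\sqrt\K)$. Let $s(P)$ be the dimension of the space
of polyhedra with the same type and face normals as $P$, modulo translations.
This is the dimension of the cone of Minkowski summands of $P$.

\begin{Thm}[Small spherical polyhedra]\label{thm:small}
For a combinatorial type $G$ the following are equivalent:
\begin{itemize}
\item[a)] the function $s$ is constant on $\calS(G)$;
\item[b)] for every compact $\calK\subset\calS(G)$ and all sufficiently small
$\K>0$, distinct polyhedra $P^\K$, $P\in\calK$, have distinct dihedral
angles;
\item[c)] for every compact $\calK\subset\calS(G)$ and all sufficiently small
$\K>0$, the polyhedra $P^\K$, $P\in\calK$, are infinitesimally rigid relative
to their dihedral angles.
\end{itemize}
These conditions hold if all faces are triangles. They fail for the cube with
pyramids attached to two opposite faces. In particular, $\Sph^3$ contains
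non-congruent convex polyhedra of arbitrarily small diameter with the same
type and the same dihedral angles.
\end{Thm}

Thus the octahedron and the icosahedron satisfy the spherical conjecture in
the small but not in the large. That $s$ need not be constant was discovered
by Kallay \cite{Ka}. By doubling, the two theorems also show that the
hyperbolic and Euclidean rigidity theorems of \cite{MM} for cone-manifolds
have no spherical analogue, even for cone angles near $2\pi$ or for small
diameter; see Corollary \ref{cor:cone}.

We should be clear about scope. The broadest question raised by \cite{MM} is
whether \emph{global} rigidity holds for all hyperbolic and Euclidean
cone-manifolds with angles less than $2\pi$. We do not settle that question.
Nor do we treat dimensions above three, where the dihedral angles are
generally more numerous than the moduli.

The proof of Theorem \ref{thm:main} starts from the classical projective
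invariance of infinitesimal flexes of bar frameworks, see \cite{Iz}. The
planarity of the faces is not projectively invariant as a condition on
flexes, but it depends linearly on the metric. We let the metric degenerate
at a non-simple vertex. The resulting determinant then factors, and one
factor changes sign. The proof of Theorem \ref{thm:small} uses both halves of
the theorem of Mazzeo and Montcouquiol. To first order in $\K$, the angle map
along a cone of Minkowski summands is governed by the Hessian of the volume;
compare the regeneration of Euclidean cone-manifolds in \cite{PW}. Since
nothing degenerates for $\K<0$, a jump of $s$ forces a jump of a Morse index
for $\K>0$.

Section \ref{sec:geom} describes the realization spaces and two criteria for
non-injectivity. Section \ref{sec:proj} introduces the linear family of
matrices and Section \ref{sec:vertex} analyzes its degeneration. The theorems
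are proved in Sections \ref{sec:proof} and \ref{sec:small}.

\section{Geometry of convex polyhedra}\label{sec:geom}

\subsection*{Realization spaces}

Let $\calV$, $\calE$, $\calF$ be the sets of vertices, edges and faces of
$G$. A convex polyhedron of type $G$, in any of the three geometries,
determines a pointed convex cone $C$ in $U=\RR^4$. Choose vectors $x_p\in U$,
$p\in\calV$, spanning its extreme rays, and covectors $n_i\in U^*$,
$i\in\calF$, with $n_i(x_p)\geq0$ and equality exactly when $p\in i$. By
convexity, any three of the $x_p$ are linearly independent, and so are any
three of the $n_i$. The following fact is classical.

\begin{Prop}\label{pr:steinitz}
Let $c_{p,i}$ be real numbers indexed by the pairs $p\in i$. If
$\sum_i c_{p,i}n_i=0$ for every $p$ and $\sum_p c_{p,i}x_p=0$ for every $i$,
then all $c_{p,i}$ vanish.
\end{Prop}

\begin{proof}
Otherwise the pairs with $c_{p,i}\ne0$ are the edges of a nonempty simple
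planar bipartite graph in which every node has valence at least four. But
such a graph with $N$ nodes has at most $2N-4$ edges.
\end{proof}

Hence the incidence equations $n_i(x_p)=0$ have independent differentials,
and the polyhedra of type $G$ in $\RR^3$ form a manifold of dimension
$3|\calV|+3|\calF|-2|\calE|=|\calE|+6$. Fix a mutually incident vertex, edge
and face. We identify $\calS(G)$ with the set of polyhedra for which this
vertex is the origin, this edge lies on the positive first axis, this face
lies in $\{x_3=0,\ x_2\ge0\}$, and the polyhedron lies in $\{x_3\geq0\}$. It
is a manifold of dimension $|\calE|$, and it is connected by Steinitz's
theorem \cite{RG}.

For each $\K$ we use the projective model of curvature $\K$ centred at the
origin. For $\K>0$ this is the central projection of a hemisphere onto its
tangent space, and for $\K<0$ it is the Klein ball of radius $|\K|^{-1/2}$.
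The isometries fixing the origin form $\mathrm O(3)$ for every $\K$. So
distinct points of $\calS(G)$ are non-congruent in every curvature, and
nonzero tangent vectors to $\calS(G)$ are nontrivial infinitesimal
deformations. Write
\[
\Lambda_\K=(\ell_e)_{e\in\calE},\qquad \Theta_\K=(\beta_e)_{e\in\calE}
\]
for the edge lengths and the exterior dihedral angles in curvature $\K$.
These are maps from $\calS(G)$ to $\RR^\calE$, defined for $\K<0$ on the
polyhedra inside the ball. They are jointly smooth in $\K$ and the
polyhedron. Schl\"afli's formula $\sum\ell_e\,d\beta_e=-2\K\,d\Vol$ gives
\begin{equation}\label{eq:schlafli}
\la d\Lambda_\K\,\xi,\,d\Theta_\K\,\xi'\ra
=\la d\Lambda_\K\,\xi',\,d\Theta_\K\,\xi\ra
\end{equation}
for all tangent vectors $\xi,\xi'$.

\subsection*{Two criteria for non-injectivity}

\begin{Prop}\label{pr:degree}
Let $f$ be a smooth map from a $d$-manifold to $\RR^d$, and $\gamma$ a path
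along which the tangent spaces are oriented continuously. If the Jacobian of
$f$ has opposite signs at the ends of $\gamma$, then there is a point of
$\gamma$ near which $f$ is not injective.
\end{Prop}

\begin{proof}
Otherwise the local degree of $f$ at $\gamma(t)$ is defined and locally
constant in $t$. It equals the sign of the Jacobian wherever this is nonzero.
\end{proof}

\begin{Prop}\label{pr:morse}
Let $\Phi$ be a smooth function on a connected open subset of $\RR^d$. If
$\nabla\Phi$ is injective, then the Hessian of $\Phi$ has the same index at
all points where it is nondegenerate.
\end{Prop}

\begin{proof}
The function $\Phi_y=\Phi-\la\nabla\Phi(y),\cdot\,\ra$ has $y$ as its only
critical point. Critical groups are constant in a $C^1$-continuous family of
smooth functions on a closed ball, each having exactly one critical point,
which is interior \cite[Ch.~8]{MW}. So the critical groups of $\Phi_y$ at $y$
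are locally constant in $y$. At a nondegenerate critical point they are
nonzero in exactly one degree, namely the index.
\end{proof}

\section{Projective deformation theory}\label{sec:proj}

Fix a cone $C$ of type $G$. We study the edge lengths of all the Euclidean
polyhedra dual to $C$ at once.

\subsection*{A linear family of matrices}

Let $\calT$ be the space of families $v=(v_i)_{i\in\calF}$ with $v_i\in U$
and $n_i(v_i)=0$, modulo the \emph{trivial} families $v_i=\omega n_i$, where
$\omega:U^*\to U$ is skew. Then $\dim\calT=3|\calF|-6$. Define
\[
R:\calT\to\RR^\calE,\qquad R(v)_{ij}=n_i(v_j)+n_j(v_i),
\]
where $ij$ is the edge between the faces $i$ and $j$, and let $Z=\ker R$.
None of this involves a metric.

For a vertex $p$ of valence $d_p$, let $D_p$ be the space of linear relations
$c=(c_i)_{i\ni p}$, $\sum c_in_i=0$. It has dimension $d_p-3$. By Euler's
formula, $D=\bigoplus_p D_p$ has dimension $\dim\calT-|\calE|$. For any
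symmetric bilinear form $b$ on $U$, define
\[
S_b:\calT\to D^*,\qquad
(S_bv)_p(c)=b\Big(x_p,\sum_{i\ni p}c_iv_i\Big),
\qquad H_b=S_b|_Z .
\]
These maps depend linearly on $b$. The condition $(S_bv)_p=0$ says that there
is $\xi_p\in U$ with
\begin{equation}\label{eq:xi}
b(x_p,v_i)+n_i(\xi_p)=0\qquad\text{for all }i\ni p.
\end{equation}

\subsection*{The dual Euclidean polyhedra}

Let $\calB$ be the set of positive semidefinite forms $b$ of rank three whose
kernel is spanned by an interior point $z$ of $C$. This set is path
connected. For $b\in\calB$, the affine space $\{n\in U^*:n(z)=1\}$ has
direction $(U/\RR z)^*$, so it carries the Euclidean metric dual to $b$. The
points $n_i/a_i$, where $a_i=n_i(z)>0$, are the vertices of a convex
polyhedron $Q_b$ of type $G^*$. We regard $b\mapsto Q_b$ as a continuous map
from $\calB$ to $\calS(G^*)$.

\begin{Prop}\label{pr:pencil}
We have $\dim Z=\dim D$. Along any path in $\calB$, the Jacobian of
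$\Lambda_0:\calS(G^*)\to\RR^\calE$ at $Q_b$ is a nowhere vanishing continuous
multiple of $\det H_b$.
\end{Prop}

\begin{proof}
The map $v_i\mapsto b(v_i,\cdot)/a_i$ is an isomorphism from $\ker n_i$ onto
the space of velocities of the $i$-th vertex of $Q_b$. Under these
velocities, the derivative of the squared distance between the vertices $i$
and $j$ is
\[
2\Big(\frac{n_i}{a_i}-\frac{n_j}{a_j}\Big)
\Big(\frac{v_i}{a_i}-\frac{v_j}{a_j}\Big)
=-\frac{2\big(n_i(v_j)+n_j(v_i)\big)}{a_ia_j}.
\]
So the six-dimensional space of trivial families corresponds to the
infinitesimal isometries, and $R$ is the derivative of the edge lengths up to
nonzero factors. The edge lengths of a convex polyhedron have independent
differentials as functions of the vertices. This is Dehn's theorem in the
form given in \cite{Ro}. Hence $R$ is surjective and $\dim Z=\dim D$.

Equation \eqref{eq:xi} is the linearization of the condition that the
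vertices of the face $p$ of $Q_b$ remain coplanar. So $\ker S_b$ is the
tangent space of $\calS(G^*)$ at $Q_b$. Moreover $S_b$ is surjective. Indeed,
if $(c_{p,i})\in D$ annihilates its image, then $\sum_pc_{p,i}x_p\in\RR z$
for each $i$. Applying $n_i$ shows that this vector is zero, and Proposition
\ref{pr:steinitz} gives $c=0$.

Now consider the square matrix $(R,S_b):\calT\to\RR^\calE\oplus D^*$. Since
$S_b$ is surjective, its determinant is a nowhere vanishing continuous
multiple of $\det(R|_{\ker S_b})$. Since $R$ is surjective, it is also a
nonzero constant times $\det(S_b|_{\ker R})=\det H_b$.
\end{proof}

\section{Computations near a non-simple vertex}\label{sec:vertex}

Let $o$ be a vertex of valence $k\geq4$. Set $W=U/\RR x_o$ and write $\bar y$
for the class of $y\in U$. We call the faces containing $o$ \emph{lateral}
and number them $1,\dots,k$ in cyclic order. Their covectors lie in $W^*$ and
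define the pointed cone $\bar C$, the image of $C$. The other faces are
\emph{cap faces}, and we scale their covectors so that $n_i(x_o)=1$.

\subsection*{The link}

Let $Z_o$ be the space of families $(w_1,\dots,w_k)$ in $W$ satisfying
\[
n_j(w_j)=0,\qquad n_j(w_{j+1})+n_{j+1}(w_j)=0\qquad(j \bmod k),
\]
modulo the trivial families $w_j=\mu\times n_j$, $\mu\in W^*$. Here $\times$
is the cross product $W^*\times W^*\to W$ given by a volume form. A vector
$w_j\in\ker n_j$ is freely determined by the two numbers $n_{j\pm1}(w_j)$, so
$\dim Z_o=k-3$. For $\lambda\in W^*$ define
\[
T_\lambda:Z_o\to D_o^*,\qquad
(T_\lambda w)(c)=\lambda\Big(\sum c_jw_j\Big),
\qquad q(\lambda)=\det T_\lambda .
\]
Then $q$ is a homogeneous polynomial of degree $k-3$.

\begin{Prop}\label{pr:link}
There is a nonzero $\lambda_*\in W^*$ such that $q$ takes both signs in every
neighbourhood of $\lambda_*$, and in every neighbourhood of $-\lambda_*$.
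\end{Prop}

\begin{proof}
We first show that $q(n_1)\neq0$. Suppose $T_{n_1}w=0$. After subtracting a
trivial family we may assume $w_1=0$. There is $y\in W$ with
$n_1(w_j)=n_j(y)$ for all $j$. The left side vanishes for $j=k,1,2$, so $y=0$
and $n_1(w_j)=0$ for all $j$. Subtracting a multiple of $(n_1\times n_j)_j$
we also arrange $w_2=0$. If $w_j=0$ and $2\le j<k$, then $w_{j+1}$ is
annihilated by $n_1,n_j,n_{j+1}$, so it vanishes too. Hence $w=0$.

Let $r_j$ span the extreme ray of $\bar C$ on which $n_j$ and $n_{j+1}$
vanish. For $3\le j\le k-1$, let $\lambda_j\neq0$ vanish on $r_1$ and $r_j$.
Then $\lambda_j$ lies in both $\operatorname{span}(n_1,n_2)$ and
$\operatorname{span}(n_j,n_{j+1})$. Therefore
\[
w_i=\lambda_j\times n_i\quad(2\le i\le j),\qquad w_i=0\quad\text{otherwise},
\]
defines an element of $Z_o$. It is not trivial, since $w_k=w_1=0$ while $w_2$
and $w_3$ do not both vanish. As $\lambda_j(w_i)=0$ for all $i$, we get
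$q(\lambda_j)=0$.

Any three of the $r_j$ are independent, so no two of the $\lambda_j$ are
proportional. The restriction of $q$ to $\operatorname{span}(n_1,n_2)$ is
thus a nonzero binary form of degree $k-3$ with $k-3$ distinct real roots.
These roots are simple, and we may take $\lambda_*=\lambda_3$.
\end{proof}

\subsection*{The cap}

A symmetric form $b$ on $W$ pulls back to a form on $U$, also denoted $b$,
with $x_o$ in its kernel. Then $(H_bv)_o=0$ for all $v$. We replace this
component by the projection to $Z_o$, and set
\[
A_b:Z\to\Big(\bigoplus_{p\ne o}D_p^*\Big)\oplus Z_o,\qquad
A_bv=\big(((H_bv)_p)_{p\neq o},\,(\bar v_1,\dots,\bar v_k)\big).
\]
The source and the target have the same dimension.

\begin{Prop}\label{pr:cap}
The polynomial $\det A_b$ is not identically zero. It is therefore nonzero
for a dense set of positive definite forms $b$ on $W$.
\end{Prop}

\begin{proof}
We show that $A_b$ is injective when $b=\la\cdot,\cdot\ra$ has signature
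$(2,1)$ and $\bar C\setminus\{0\}$ is timelike. Such forms exist because
$\bar C$ is pointed. Scale the $x_p$ so that $\la\bar x_p,\bar x_p\ra=-1$ for
$p\ne o$, and let $\det$ be a volume form of $b$. Every line parallel to
$x_o$ which meets $C$ meets the union of the cap faces exactly once. So the
cap faces project to a tiling of a convex polygon in $\HH^2$.

Suppose $A_bv=0$. After subtracting a trivial family, $v_j=\sigma_jx_o$ for
every lateral face $j$. For $p\neq o$ choose $\xi_p$ as in \eqref{eq:xi}.

Let $pp'$ be a directed edge between two cap faces. Let $i$ be the face on
the side where $\det(\bar x_p,\bar x_{p'},\cdot)>0$, and $i'$ the other one.
Put
\[
u_{pp'}=\bar v_i-\bar v_{i'},\qquad
\varphi(p,p')=\det(\bar x_p,\,u_{pp'},\,\bar\xi_p).
\]
Let $y(t)$, $0\le t\le l$, be the unit speed geodesic from $\bar x_p$ to
$\bar x_{p'}$, and $N$ its unit normal with $\det(y,\dot y,N)=1$. The
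covector $n_i-n_{i'}$ lies in $W^*$, vanishes on the edge, and is negative
inside the face $i$. So it equals $-m\la N,\cdot\,\ra$ with $m>0$.

Since $(n_i-n_{i'})(v_i-v_{i'})=-R(v)_{ii'}=0$, the vector $u=u_{pp'}$ is
orthogonal to $N$. Hence $u=-Jy+\dot J\dot y$, where $J(t)=\la u,y(t)\ra$
satisfies $\ddot J=J$. By \eqref{eq:xi}, $m\la N,\bar\xi_p\ra=J(0)$ and
$m\la N,\bar\xi_{p'}\ra=J(l)$. As $u_{p'p}=-u$, we obtain
\begin{equation}\label{eq:jacobi}
\varphi(p,p')+\varphi(p',p)=\frac{J\dot J(0)-J\dot J(l)}{m}
=-\frac1m\int_0^l(J^2+\dot J^2)\,dt .
\end{equation}
This is negative unless $u=0$.

On the other hand, we claim that for each $p\ne o$
\[
\sum_{p'}\varphi(p,p')=\det\Big(\bar x_p,\sum_{p'}u_{pp'},\bar\xi_p\Big)=0,
\]
where the sums run over the edges $pp'$ between cap faces. There are three
cases.
\begin{itemize}
\item If $p$ lies on no lateral face, then $\sum u_{pp'}$ telescopes to zero.
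\item If $p$ lies on exactly one lateral face $j$, then $\sum u_{pp'}$
telescopes to $\pm(\bar v_i-\bar v_{i'})$, where $i,i'$ are the cap faces
adjacent to $j$ at $p$. The equation $Rv=0$ gives
$n_j(\bar v_i)=-\sigma_j=n_j(\bar v_{i'})$. Also $n_j(\bar x_p)=0$, and
$n_j(\bar\xi_p)=0$ by \eqref{eq:xi}. So all three vectors lie in $\ker n_j$.
\item If $p$ lies on two lateral faces, both of their covectors annihilate
$\bar x_p$ and $\bar\xi_p$. So these two vectors are proportional.
\end{itemize}

Summing over $p$ and using \eqref{eq:jacobi}, we find that every $u_{pp'}$
vanishes. The cap faces tile a convex polygon, so they are connected through
these edges. Hence there is $y_0\in U$ with $\bar v_i=\bar y_0$ for all cap
faces $i$. Subtract the trivial family $n_i(x_o)y_0-n_i(y_0)x_o$. Then
$v_i=\sigma_ix_o$ for \emph{all} faces, with new constants $\sigma_i$. For a
cap face, $n_i(v_i)=0$ gives $\sigma_i=0$. Each lateral face $j$ is adjacent
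to a cap face $i$, and $R(v)_{ij}=0$ gives $\sigma_j=0$. Thus $v=0$.
\end{proof}

\subsection*{A degenerating family of metrics}

\begin{Prop}\label{pr:sign}
If $G$ is not simple, then $\det H_b$ takes both signs on $\calB$.
\end{Prop}

\begin{proof}
Fix $\chi\in U^*$ with $\chi(x_o)=1$. Given a positive definite form $b_0$ on
$W$, an interior point $w$ of $\bar C$, and $\eta>0$, set
\[
b_\eta(y,y')=b_0\big(\bar y-\eta\chi(y)w,\ \bar y'-\eta\chi(y')w\big).
\]
This form is positive semidefinite. Its kernel is spanned by
$x_o+\eta\tilde w$, where $\tilde w\in\ker\chi$ lifts $w$. So
$b_\eta\in\calB$ for small $\eta$. We have $b_\eta=b_0+O(\eta)$ and
\[
b_\eta(x_o,y)=\eta\lambda(\bar y)+O(\eta^2),\qquad\lambda=-b_0(w,\cdot).
\]
Dividing the $k-3$ rows of $H_{b_\eta}$ which belong to $o$ by $\eta$, and
letting $\eta\to0$, gives the matrix $(\mathrm{Id}\oplus T_\lambda)A_{b_0}$.
Hence
\begin{equation}\label{eq:factor}
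\det H_{b_\eta}=\eta^{k-3}\,q(\lambda)\det A_{b_0}+O(\eta^{k-2}).
\end{equation}

Choose the sign of $\lambda_*$ in Proposition \ref{pr:link} so that
$\lambda_*(w)<0$ for some interior point $w$ of $\bar C$. There is then a
positive definite $b_0$ with $-b_0(w,\cdot)=\lambda_*$. By Proposition
\ref{pr:cap}, after perturbing $b_0$ and adjusting $w$ to keep this equation,
we may assume $\det A_{b_0}\ne0$. Now fix $b_0$. As $w$ varies slightly,
$\lambda$ sweeps out a neighbourhood of $\lambda_*$, so $q(\lambda)$ takes
both signs. The result follows from \eqref{eq:factor}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Polarity takes a convex spherical polyhedron of type $G$ to one of type
$G^*$, and its exterior dihedral angles to the edge lengths of the polar. It
is a diffeomorphism of realization spaces commuting with isometries. So b) is
the same as d) for $X=\Sph^3$.

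Suppose that $G$ is simple. The faces of a polyhedron of type $G^*$ are
triangles, so they are determined by the edge lengths. Cauchy's theorem says
that convex polyhedra of the same type with congruent faces are congruent.
Its proof uses only the links of the vertices, so it holds in all three
geometries \cite{Al}. This gives d) and b). For c), identify $U$ with $U^*$
by the round metric and take the $n_i$ to be unit vectors. An
angle-preserving infinitesimal deformation $v_i=\dot n_i$ satisfies
$n_i(v_i)=0$ and $Rv=0$. Since $\dim Z=\dim D=0$, it is an infinitesimal
rotation.

Suppose now that $G$ is not simple, and let $C$ be any cone of type $G$. By
Propositions \ref{pr:sign} and \ref{pr:pencil}, there is a path $b_t$ in
$\calB$ such that the Jacobian of $\Lambda_0$ has opposite signs at the ends
of the path $Q_{b_t}$. This path is compact, so the same is true of
$\Lambda_\K$ for all $\K$ near zero. By Proposition \ref{pr:degree}, for each
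such $\K$ there is a $t$ such that $\Lambda_\K$ is not injective near
$Q_{b_t}$. In particular $d\Lambda_\K$ is singular there.

Taking $\K$ negative, zero and positive, and rescaling, shows that d) fails
in all three geometries. For $\K>0$, pass to the polars. The polar of
$Q_{b_t}^\K$ is a projective image of the polyhedron defined by $C$. It is
infinitesimally flexible, and it is a limit of pairs violating b). Its
exterior angles are $O(\sqrt\K)$. This completes the proof. \qed

\section{Small positive curvature}\label{sec:small}

In this section $\calS=\calS(G)$. We use two rigidity theorems.
\begin{itemize}
\item By \cite[Thm.~1]{MM}, $d\Theta_\K$ is injective when $\K<0$, and every
element of $\ker d\Theta_0$ preserves the face angles to first order.
\item By \cite{WX}, \cite{GTW}, Euclidean polyhedra of the same type with the
same dihedral angles have the same face normals up to an orthogonal map. For
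elements of $\calS$, the normalization forces this map to be the identity.
\end{itemize}

\subsection*{First variation in the curvature}

Write $P\in\calS$ as $\{x:\la\nu_i,x\ra\le h_i\}$ with $|\nu_i|=1$. Let
$L=L(P)$ be the space of $g\in\RR^\calF$ such that, for each vertex $p$, the
planes $\la\nu_i,x\ra=g_i$, $i\ni p$, have a common point, which is the
origin for the base vertex. Then $h\in L$ and $\dim L=s(P)$. The elements of
$L$ near $h$ are the polyhedra of $\calS$ near $P$ with the same normals, so
$L\subset T_P\calS$. Edge lengths extend to linear functions
$\ell(g)=(\ell_e(g))_e=d\Lambda_0\,g$ on $L$, and $\ell$ is injective. The
mixed volume $V$ extends to a symmetric trilinear form on $L$.

\begin{Prop}\label{pr:first}
Let $\dot\Theta=\partial_\K\Theta_\K|_{\K=0}$. At every $P\in\calS$:
\begin{itemize}
\item[i)] $\ker d\Theta_0=L$, and $\ell(L)$ is orthogonal to the image of
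$d\Theta_0$;
\item[ii)] $\la\ell(g),\dot\Theta(P)\ra=-3V(h,h,g)$ for all $g\in L$;
\item[iii)] the form $B(g,g')=\la\ell(g),d\dot\Theta\,g'\ra$ on $L$ is
nondegenerate, with one negative and $s(P)-1$ positive eigenvalues.
\end{itemize}
\end{Prop}

\begin{proof}
i) Clearly $L\subset\ker d\Theta_0$. Conversely, an element of the kernel
preserves dihedral angles and face angles. So at each vertex $p$ it moves the
normals by one infinitesimal rotation $\omega_p$. Adjacent vertices share two
independent normals, so all the $\omega_p$ agree, and they vanish by the
normalization of $\calS$. The deformation therefore lies in $L$. The second
assertion follows from \eqref{eq:schlafli}.

ii) In curvature $\K$,
\[
\cos\beta_{ij}=\frac{\la\nu_i,\nu_j\ra+\K h_ih_j}
{\sqrt{(1+\K h_i^2)(1+\K h_j^2)}} .
\]
Let $h_{ij}=(h_j-h_i\cos\beta_{ij})/\sin\beta_{ij}$, evaluated at $\K=0$, be
the support number of the edge $ij$ in the face $i$. Differentiating gives
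$\dot\beta_{ij}=-\frac12(h_ih_{ij}+h_jh_{ji})$. The mixed area of the $i$-th
faces of $h$ and $g$ is $\frac12\sum_j\ell_{ij}(g)h_{ij}$. Multiplying by
$h_i$ and summing over $i$ gives $3V(h,h,g)$, which proves ii).

iii) Differentiating ii) along $L$ gives $B(g,g')=-6V(h,g,g')$. In particular
$B(h,h)<0$. Suppose $V(h,h,g)=0$, and let $P'$ have support numbers
$h+\epsilon g$ with $\epsilon>0$ small. Minkowski's inequality
\[
V(P,P,P')^2\ge\Vol(P)\,V(P,P',P')
\]
gives $V(h,g,g)\le0$. If equality holds, Bol's theorem \cite[\S7.6]{Sn} says
that, after a homothety, every plane supporting $P$ along a face or an edge
also supports $P'$. As $P$ and $P'$ have the same face normals, they are
homothetic. The ratio is one because $V(P,P,P')=\Vol P$, and both have their
base vertex at the origin. So $g=0$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:small}: constant dimension}

Assume that $s$ is constant, so that $\Theta_0$ has constant rank. Near
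$P\in\calS$ choose coordinates $(a,g)$ on $\calS$, and coordinates on the
target, in which $\Theta_0(a,g)=(a,0)$. Then
$\Theta_\K=(f_\K,\K\psi_\K)$, where $f_0(a,g)=a$ and $\psi$ is smooth in all
variables. The derivative $\partial_g\psi_0$ at $P$ is the map
$L\to\operatorname{coker}d\Theta_0$ induced by $d\dot\Theta$. It is
invertible by Proposition \ref{pr:first}, i) and iii). So
$(\K,a,g)\mapsto(\K,f_\K,\psi_\K)$ is a local diffeomorphism at $(0,P)$.
Hence $P$ has a fixed neighbourhood on which $\Theta_\K$ is an embedding for
all small $\K\neq0$. By compactness, this proves c).

If b) fails, there are $\K_n\searrow0$ and $P_n\ne P_n'$ in $\calK$ with
$\Theta_{\K_n}(P_n)=\Theta_{\K_n}(P_n')$. We may assume $P_n\to P$ and
$P_n'\to P'$. By the preceding paragraph, it suffices to show that $P=P'$.

Since $\Theta_0(P)=\Theta_0(P')$, the two limits have the same normals. So
their support vectors $h,h'$ lie in the same space $L$. As $s$ is constant,
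$L(P_n)\to L$. We can therefore find $P_n''\to P'$ in $\calS$ with the same
normals as $P_n$. Then $\Theta_0(P_n'')=\Theta_0(P_n)$, and so
\[
\frac{\Theta_0(P_n')-\Theta_0(P_n'')}{\K_n}\longrightarrow
\dot\Theta(P)-\dot\Theta(P').
\]
The map $\Theta_0$ takes a neighbourhood of $P'$ onto a submanifold, and this
limit is tangent to it at $\Theta_0(P')$. By Proposition \ref{pr:first}, i)
and ii),
\[
V(h,h,g)=V(h',h',g)\qquad\text{for all }g\in L.
\]
Take $g=h$. Minkowski's first inequality gives
\[
\Vol P=V(P',P',P)\ge(\Vol P')^{2/3}(\Vol P)^{1/3},
\]
so $\Vol P\geq\Vol P'$. By symmetry the volumes are equal. Equality then
holds in Minkowski's inequality, so $P$ and $P'$ are homothetic
\cite[\S7.2]{Sn}. Hence $P=P'$, which proves b).

\subsection*{Proof of Theorem \ref{thm:small}: variable dimension}

Assume that $s$ is not constant. Since $\calS$ is connected, there is a point
$P$ near which $s$ is not constant.

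By Proposition \ref{pr:first}, $(d\Lambda_0,d\Theta_0)$ is injective at $P$.
By \eqref{eq:schlafli}, for every complex tangent vector $\xi$,
\[
|d\Lambda_0\,\xi+\sqrt{-1}\,d\Theta_0\,\xi|^2
=|d\Lambda_0\,\xi|^2+|d\Theta_0\,\xi|^2 .
\]
So $\det(d\Lambda_0+t\,d\Theta_0)$ is a nonzero polynomial in $t$. Fix a real
$t$ which is not a root. There is a relatively compact ball $\calU$ around
$P$ on which $y_\K=\Lambda_\K+t\Theta_\K$ is a coordinate system for all
small $\K$. By \eqref{eq:schlafli}, the $1$-form $\la\Theta_\K,dy_\K\ra$ is
closed. Hence in these coordinates $\Theta_\K$ is the gradient of a function,
with Hessian
\[
M_\K(\xi,\xi')=\la dy_\K\,\xi,\ d\Theta_\K\,\xi'\ra .
\]
The radical of $M_\K$ is $\ker d\Theta_\K$.

At any $P'\in\calU$, the radical of $M_0$ is $L(P')$, and the restriction of
$\partial_\K M_\K|_{\K=0}$ to it is the form $B$ of Proposition
\ref{pr:first}. So for small $\K>0$, depending on $P'$, the forms
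$M_{\pm\K}(P')$ are nondegenerate, and
\[
\ind M_\K(P')=\ind M_0(P')+1,\qquad
\ind M_{-\K}(P')=\ind M_0(P')+s(P')-1 .
\]
Therefore
\begin{equation}\label{eq:index}
\ind M_\K(P')=\ind M_{-\K}(P')+2-s(P').
\end{equation}

By hyperbolic infinitesimal rigidity, $M_{-\K}$ is nondegenerate throughout
$\calU$, so its index is constant there. Choose $P'\in\calU$ with
$s(P')\ne s(P)$. By \eqref{eq:index}, $M_\K$ has different indices at $P$ and
$P'$ for all small $\K>0$. So it degenerates somewhere in $\calU$, and c)
fails. By Proposition \ref{pr:morse}, $\Theta_\K$ is not injective on
$\calU$, and b) fails as well.

\subsection*{Examples}

An element of $L(P)$ is the same as a rescaling of the edge vectors of $P$,
by real factors, under which every face still closes up. A triangle closes up
only if its three factors agree. So $s\equiv1$ if all faces are triangles.

For small $\tau$, let $P_\tau$ be the convex hull of the ten points
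\[
(\pm(1+\tau),\pm(1-\tau),1),\qquad(\pm(1-\tau),\pm(1+\tau),-1),\qquad
(0,0,\pm2),
\]
with all signs independent. These polyhedra all have the type of a cube with
pyramids on two opposite faces; the four remaining faces of the cube become
trapezoids. The eight edges of the upper pyramid share one factor $t_+$, and
those of the lower pyramid share a factor $t_-$. Comparing third coordinates
around each trapezoid shows that the four other edges share a factor $t_0$.
The trapezoids then close up exactly when
\[
(1+\tau)t_--(1-\tau)t_+=2\tau t_0=(1+\tau)t_+-(1-\tau)t_- ,
\]
that is, when $t_+=t_-$ and $\tau(t_0-t_+)=0$. So $s(P_0)=2$, while
$s(P_\tau)=1$ for $\tau\ne0$. Condition a) fails for this type, and the proof
above gives pairs with equal angles for every small $\K>0$. Rescaled to
curvature $1$, they have diameter $O(\sqrt\K)$. This completes the proof of
Theorem \ref{thm:small}. \qed

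\subsection*{Spherical cone-manifolds}

\begin{Cor}\label{cor:cone}
Let $\Sigma\subset S^2\subset S^3$ be a simple $3$-connected planar graph
with a vertex of valence at least four, and let $\epsilon>0$. There are two
spherical cone-manifold structures on $S^3$ with singular locus $\Sigma$ and
the same cone angles, all in $(2\pi-\epsilon,2\pi)$, whose labelled links at
some vertex are not isometric. If $\Sigma$ is the graph of $P_0$, there are
also such pairs with cone angles in $(0,2\pi)$ and diameter less than
$\epsilon$.
\end{Cor}

\begin{proof}
By Steinitz's theorem, $\Sigma$ is the graph of a convex polyhedron. Double
the pairs given by Theorems \ref{thm:main} and \ref{thm:small} across their
faces. The cone angles are twice the interior dihedral angles. The two
polyhedra of a pair differ in some face angle, since otherwise their polars
would have congruent faces and Cauchy's theorem would apply. A face angle is
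the distance between two cone points in the link of the corresponding vertex
of the double. So the links at that vertex differ.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} A.~D. Alexandrov, \emph{Convex Polyhedra}, Springer, 2005.

\bibitem{GTW} S.~J. Gortler, L.~Theran and M.~Winter, A short polyhedral
proof of Stoker's conjecture, arXiv:2612.37511.

\bibitem{HSW} M.~Himmelmann, B.~Schulze and M.~Winter, Rigidity of polytopes
with edge lengths and coplanarity constraints, preprint, 2025.

\bibitem{Iz} I.~Izmestiev, Projective background of the infinitesimal
rigidity of frameworks, \emph{Geom. Dedicata} 140 (2009), 183--203.

\bibitem{Ka} M.~Kallay, Indecomposable polytopes, \emph{Israel J. Math.} 41
(1982), 235--243.

\bibitem{LX} S.~Li and X.~Xiang, Global dihedral rigidity of compact convex
polyhedra in hyperbolic three-space, arXiv:2612.26694.

\bibitem{MW} J.~Mawhin and M.~Willem, \emph{Critical Point Theory and
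Hamiltonian Systems}, Springer, 1989.

\bibitem{MM} R.~Mazzeo and G.~Montcouquiol, Infinitesimal rigidity of
cone-manifolds and the Stoker problem for hyperbolic and Euclidean polyhedra,
\emph{J. Differential Geom.} 87 (2011), 525--576.

\bibitem{Mo} G.~Montcouquiol, Deformations of hyperbolic convex polyhedra and
$3$-cone-manifolds, arXiv:0903.4743.

\bibitem{PW} J.~Porti and H.~Wei\ss, Deforming Euclidean cone $3$-manifolds,
\emph{Geom. Topol.} 11 (2007), 1507--1538.

\bibitem{RG} J.~Richter-Gebert, \emph{Realization Spaces of Polytopes},
Lecture Notes in Math. 1643, Springer, 1996.

\bibitem{Ro} B.~Roth, Rigid and flexible frameworks, \emph{Amer. Math.
Monthly} 88 (1981), 6--21.

\bibitem{Sc} J.-M. Schlenker, Dihedral angles of convex polyhedra,
\emph{Discrete Comput. Geom.} 23 (2000), 409--417.

\bibitem{Sn} R.~Schneider, \emph{Convex Bodies: the Brunn--Minkowski Theory},
2nd ed., Cambridge Univ. Press, 2014.

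\bibitem{St} J.~J. Stoker, Geometrical problems concerning polyhedra in the
large, \emph{Comm. Pure Appl. Math.} 21 (1968), 119--168.

\bibitem{WX} J.~Wang and Z.~Xie, On Gromov's flat corner domination
conjecture and Stoker's conjecture, arXiv:2203.09511.

\bibitem{We} H.~Wei\ss, The deformation theory of hyperbolic
cone-$3$-manifolds with cone-angles less than $2\pi$, arXiv:0904.4568.

\end{thebibliography}

\end{document}
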